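\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}

\newcommand{\head}[1]{\par\vspace{2mm}\noindent\underline{#1}\par\nopagebreak\vspace{1mm}}
\newcommand{\eb}{\bar\eta}
\newcommand{\xb}{\bar\xi}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xb}{\bar{\mathcal{X}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\title{\bf Type II Superstring Field Theory without Insertions:\\[2mm]
an NS-NS Action and an Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the NS-NS sector of type II string field theory has an action made only of the BRST operator, the $\eta$ zero modes and bosonic string products, as the open and heterotic NS sectors do.
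When the two-string product obeys the Jacobi identity, as the light-cone-like product does, we give such an action in closed form.
It has one string field and three nonlinear gauge invariances, and it reproduces all NS-NS sphere amplitudes.
For Zwiebach's covariant products we prove that no such action exists with finitely many string fields, whatever their ghost and picture numbers: the correct spectrum and a nonzero three-point amplitude are incompatible with gauge invariance at quartic order.
\end{abstract}

\tableofcontents

\section{Introduction}

String field theory turns string perturbation theory into a gauge theory, whose gauge algebra records how moduli space is divided among Feynman graphs.
For open bosonic strings a cubic vertex is enough \cite{Witten}.
For closed bosonic strings there are two options.
The light-cone-like vertex gives a cubic action, but it depends on a length assigned to each string \cite{HIKKO,KZ}.
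A symmetric covariant vertex needs no such length, but it cannot stand alone \cite{SZ}, and it leads to the nonpolynomial theory governed by an $L_\infty$-algebra \cite{poly,Zwiebach}.

For superstrings one must also balance picture number \cite{FMS}.
Berkovits found that, in the large Hilbert space, this can be done for the open NS sector with no operators other than $Q$ and the zero mode $\eta$ \cite{Berkovits}.
The same is true of the heterotic NS sector \cite{heterotic}.
We call an action \emph{insertion-free} if it is built only from $Q$, the $\eta$ zero modes, the bosonic products and the BPZ inner product.
Such an action contains no $\xi$, no picture-changing operator, and no projector $\eta\xi$ onto the small Hilbert space.

The NS-NS sector of type II theory has an insertion-free kinetic term, $\frac12\langle\Psi,\eb\eta Q\Psi\rangle$.
Matsunaga proposed interactions for it using Zwiebach's products and a projector \cite{M13}.
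The nonlinear gauge invariance of that proposal was incomplete, and he completed it in \cite{M14} with the products of Erler, Konopka and Sachs \cite{EKS}, which carry recursively defined insertions of $\xb$ and of picture-changing operators.
Further NS-NS actions were given in \cite{GM,M16}, and actions for all four sectors in \cite{Sen,KS,Kunitomo}; see \cite{review} for a review.
All of them have insertions in their vertices.
To our knowledge, it has remained open whether these can be avoided.

We show that, for finitely many string fields, the answer depends on the bosonic product.
With the light-cone-like product, the insertions can be avoided altogether. The action is
\begin{align}
S=\sum_{n=0}^{\infty}\frac{\kappa^{n}}{(n+2)!}\,
\big\langle \eb\Psi,\,\underbrace{[Q\Psi,[Q\Psi,\dots[Q\Psi}_{n},\eta Q\Psi]\dots]]\big\rangle ,
\label{main}
\end{align}
where $\Psi$ is the same string field as in \cite{M13}, with vanishing ghost and picture numbers.
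We prove that it is gauge invariant to all orders and that it gives the first-quantized $n$-point sphere amplitude for every $n$.

With Zwiebach's products, (\ref{main}) is gauge invariant through cubic order, and we prove that this is the best possible.
No insertion-free action with finitely many string fields, the correct spectrum and a nonzero three-point amplitude is gauge invariant at quartic order.
This holds even if the gauge transformations are allowed to contain insertions, and even if extra free string fields are added.
The proof takes place in the actual worldsheet theory, so it also excludes cancellations by identities other than the $L_\infty$-relations.

The invariance of (\ref{main}) comes from the Wess-Zumino-Witten (WZW) mechanism of \cite{Berkovits}.
The closest earlier construction is \cite{M14}, which is a WZW-like action for the pair $(Q,\eta)$ inside the kernel of $\eb$; the general role of three commuting structures is discussed in \cite{M16}.
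Our new step is to use the pair $(\eta,\eb)$ inside the kernel of $Q$.
We also use the operator $Q-\eta-\eb$ on states of all pictures, whose open string version appears in \cite{democratic}.

The plan of the paper is the following.
Section \ref{s2} collects the properties of the two kinds of products.
Section \ref{s3} treats the action (\ref{main}), and section \ref{s4} proves the obstruction.
Two worldsheet computations needed in section \ref{s4} are carried out in appendices \ref{aA} and \ref{aB}.
We work at tree level in flat ten-dimensional space, with formal power series in $\kappa$.

\section{Basic Facts of Closed String Products}\label{s2}

Let $\Hs$ be the GSO-projected NS-NS large Hilbert space, restricted by $b_0^-=L_0^-=0$.
We write $\eta,\eb,\xi,\xb$ for zero modes.
The \emph{degree} of a state is $|A|=\mathrm{gh}(A)-1$, and its \emph{charge} is $(|A|;p,\bar p)$, where $p,\bar p$ are its picture numbers.
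The anticommuting nilpotent operators $Q$, $\eta$, $\eb$ have charges $(1;0,0)$, $(1;-1,0)$, $(1;0,-1)$.
We absorb a sign into the two-string product by setting $A*B:=(-1)^{\mathrm{gh}(A)}[A,B]$.

\head{Relations Obeyed by the Two-String Product:}
\vspace{-6mm}
\begin{gather}
A*B=-(-1)^{|A||B|}B*A,\qquad
\langle A,B\rangle=(-1)^{|A||B|}\langle B,A\rangle, \label{sym}\\
\langle A*B,C\rangle=\langle A,B*C\rangle, \label{cyc}\\
D(A*B)=DA*B+(-1)^{|A|}A*DB,\qquad
\langle DA,B\rangle=-(-1)^{|A|}\langle A,DB\rangle. \label{der}
\end{gather}
Here $D=Q,\eta,\eb$, and $\langle A,B\rangle$ is the BPZ inner product with $c_0^-$.
Charges add under $*$, and $\langle A,B\rangle$ vanishes unless the total charge is $(1;-1,-1)$.
From now on, signs follow the Koszul rule for the degree.

\subsection{The Small Hilbert Space and Picture Changing}

Let $\Hs_S=\ker\eta\cap\ker\eb$, with inner product $\lla A,B\rra:=\langle\xi\xb A,B\rangle$.
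Put $\X=\{Q,\xi\}$ and $\Xb=\{Q,\xb\}$.
They commute with each other and with $\xi,\xb,\eta,\eb,Q$. We have
\begin{align}
\Hs=\C[\xi,\xb]\otimes\Hs_S,\qquad Q=Q_S+\X\eta+\Xb\eb, \label{split}
\end{align}
where $Q_S$ is the BRST operator acting on the factor $\Hs_S$.

We use one result of Berkovits and Zwiebach \cite{BZ}: at fixed nonzero momentum, $\X$ and $\Xb$ induce isomorphisms between the BRST cohomologies of $\Hs_S$ in neighbouring pictures.
By a \emph{physical vertex operator} we mean a representative of this cohomology at ghost number $2$.

\subsection{Zwiebach's Products}

Define $T_s(A_1,A_2,A_3,A_4)=\langle A_1*A_2,A_3*A_4\rangle$, and let $T_t,T_u$ be obtained by cyclic permutations of $A_1,A_2,A_3$.
The Jacobi identity for $*$ is the statement $T_s+T_t+T_u=0$.
Zwiebach's products \cite{Zwiebach} satisfy instead
\begin{align}
T_4\circ Q=T_s+T_t+T_u,\qquad T_4\circ\eta=T_4\circ\eb=0. \label{hJ}
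\end{align}
Here $T_4=\pm\langle[A_1,A_2,A_3],A_4\rangle$, with the sign that accompanies the shift from ghost number to degree, and an operator acts on the four arguments as a derivation.

Up to a constant, $T_s$ is the integral of the canonical one-form $\langle\Sigma|b(v)$ along a closed curve $C_s$ of four-punctured spheres with local coordinates.
This curve is obtained by gluing two cubic vertices with a twist angle, and $v$ is its tangent vector.
The curves $C_t,C_u$ are defined in the same way.
The only geometric property that we need is the following.
\begin{itemize}
\item[(G)] Each of $C_s,C_t,C_u$ has a smooth point at which its projection to $\mathcal M_{0,4}$ has nonzero velocity, and whose modulus occurs at no other point of the three curves.
\end{itemize}
It holds when the quartic vertex fills a region of $\mathcal M_{0,4}$ bounded by the three curves, as for the polyhedral and minimal area vertices, with or without stubs \cite{poly,Zwiebach}.
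In this paper, ``Zwiebach's products'' means products with property (G).

\subsection{The Light-Cone-Like Product}

Now assign to each string a conserved length $\alpha\neq0$, and take the local coordinates of the cubic vertex from the Mandelstam map $\rho=\sum_i\alpha_i\log(z-z_i)$.
In \cite{HIKKO}, $\alpha$ is an extra Lorentz-invariant label of the string field. In \cite{KZ}, it is proportional to $p^+$.
In both cases (\ref{sym})--(\ref{der}) hold, and so does the Jacobi identity \cite{HIKKO,KZ}:
\begin{align}
A*(B*C)=(A*B)*C+(-1)^{|A||B|}B*(A*C). \label{jac}
\end{align}
As usual for this vertex, the lengths are understood to be generic.

These identities are geometric, so they apply to $\Hs$, whose total central charge vanishes.
The Siegel gauge tree graphs are Mandelstam diagrams, which cover $\mathcal M_{0,n}$ once \cite{GW}.
For $n=4$, two Feynman regions meet where the two interaction times coincide, and their local coordinates agree there up to phases.
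Hence $C_s+C_t+C_u=0$ as a chain, which is (\ref{jac}).
The operators $\eta,\eb$ are derivations because they are zero modes of weight-one currents that anticommute with the antighosts.

\section{A Type II Action without Insertions}\label{s3}

In this section we assume (\ref{jac}).
The string field $\Psi\in\Hs$ has ghost number $0$ and picture $(0,0)$.
Then
\begin{align}
\Phi:=Q\Psi
\end{align}
has charge zero, which is the charge of a bosonic gauge parameter.
It can therefore be exponentiated with the bosonic product, and no picture has to be supplied.

\subsection{BRST-Exact States and Pure Gauge Fields}

\head{An Inner Product on BRST-Exact States}

The $Q$-exact states are closed under $*$, $\eta$ and $\eb$.
On them we define
\begin{align}
(QA,B):=\langle A,B\rangle .
\end{align}
This form obeys the same relations (\ref{sym})--(\ref{der}) as the BPZ inner product, with $D=\eta,\eb$.

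To check this, write $B=QC$. Then
\begin{align}
\langle A,QC\rangle=-(-1)^{|A|}\langle QA,C\rangle=(-1)^{|QA||QC|}\langle C,QA\rangle ,
\end{align}
so the form depends only on $QA$ and is graded symmetric.
For exact $B,B'$ we have $QA*B=Q(A*B)$, and hence $(QA*B,B')=\langle A*B,B'\rangle=(QA,B*B')$.
Finally, $(DQA,B)=-\langle DA,B\rangle=-(-1)^{|QA|}(QA,DB)$.

\head{Pure Gauge Fields}

Let $\ad:=\kappa\,\Phi*(\,\cdot\,)$. For $D=\eta$, and for an arbitrary variation $D=\delta$, define
\begin{align}
\A_D(t):=\int_0^t ds\;e^{-s\,\ad}\,D\Phi,\qquad \nabla:=\eta+\kappa\,\A_\eta*(\,\cdot\,).
\end{align}
These fields are $Q$-exact, and they satisfy
\begin{align}
\partial_t\A_D&=D\Phi+\kappa\,\A_D*\Phi, \label{f1}\\
\eta\A_\eta+\tfrac{\kappa}{2}\,\A_\eta*\A_\eta&=0, \label{f2}\\
\delta\A_\eta-\nabla\A_\delta&=0. \label{f3}
\end{align}
Equation (\ref{f1}) follows from the definition, and for $D=\eta$ it reads $\partial_t\A_\eta=\nabla\Phi$.
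Call the left-hand sides of (\ref{f2}) and (\ref{f3}) $C_1$ and $C_2$. Differentiating with (\ref{f1}) gives
\begin{align}
\partial_tC_1&=\kappa\,\eta\A_\eta*\Phi+\kappa^2\A_\eta*(\A_\eta*\Phi), \nonumber\\
\partial_tC_2&=\kappa(\delta\A_\eta-\eta\A_\delta)*\Phi
-\kappa^2\big((\A_\eta*\Phi)*\A_\delta+\A_\eta*(\A_\delta*\Phi)\big). \label{useJ}
\end{align}
By (\ref{jac}), these are the equations $\partial_tC_i=\kappa\,C_i*\Phi$.
Since $C_i=0$ at $t=0$, both vanish for all $t$.

\subsection{The Action and Its Gauge Invariance}

Put $\F(t):=\eb\A_\eta(t)$. The action is
\begin{align}
S=\int_0^1dt\,\langle\Psi,\F(t)\rangle=\int_0^1dt\,\big(\Phi,\F(t)\big). \label{action}
\end{align}
Expanding the exponential and using $\Phi*B=-[Q\Psi,B]$ gives (\ref{main}).
Its variation is
\begin{align}
\delta S=\langle\Psi_\delta,\F(1)\rangle,\qquad
\Psi_\delta:=\frac{1-e^{-\ad}}{\ad}\,\delta\Psi. \label{var}
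\end{align}

To derive (\ref{var}), note that $\eb\nabla+\nabla\eb=\kappa\,\F*(\,\cdot\,)$.
For exact states $a,b$ of degree zero, two integrations by parts give
\begin{align}
(a,\eb\nabla b)=-(\nabla\eb a,b)=(b,\eb\nabla a)+\kappa\,(b*a,\F).
\end{align}
Using (\ref{f3}), then this identity, and then (\ref{f1}), we find
\begin{align}
\delta(\Phi,\F)&=(\delta\Phi,\F)+(\Phi,\eb\nabla\A_\delta) \nonumber\\
&=(\delta\Phi+\kappa\,\A_\delta*\Phi,\F)+(\A_\delta,\eb\nabla\Phi)
=\partial_t(\A_\delta,\F).
\end{align}
Since $Q$ commutes with $\ad$, we have $\A_\delta(1)=Q\Psi_\delta$, and (\ref{var}) follows.

From now on $t=1$.
The map $\delta\Psi\mapsto\Psi_\delta$ is invertible, so the equation of motion is $\F=0$.
For every $\Psi$,
\begin{align}
Q\F=0,\qquad \eb\F=0,\qquad \nabla\F=0, \label{bianchi}
\end{align}
where the last identity comes from applying $\eb$ to (\ref{f2}).
Hence $S$ is invariant under
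\begin{align}
\delta\Psi=\frac{\ad}{1-e^{-\ad}}\big(Q\Lambda+\nabla\Omega+\eb\bar\Omega\big). \label{gauge}
\end{align}
The parameters $\Lambda,\Omega,\bar\Omega$ have ghost number $-1$ and pictures $(0,0)$, $(1,0)$, $(0,1)$.
All three gauge invariances of the kinetic term are thus extended to the interacting theory.

\subsection{Perturbation Theory: Lower-Order Terms}\label{low}

The first terms of the action are
\begin{align}
S=\frac12\langle\eb\Psi,\eta Q\Psi\rangle
+\frac{\kappa}{3!}\langle\eb\Psi,[Q\Psi,\eta Q\Psi]\rangle
+\frac{\kappa^2}{4!}\langle\eb\Psi,[Q\Psi,[Q\Psi,\eta Q\Psi]]\rangle+\cdots .
\end{align}
In the free theory, $\Omega$ and $\bar\Omega$ can be used to set $\Psi=\xi\xb V$, with $V\in\Hs_S$ in picture $(-1,-1)$.
The kinetic term becomes $\frac12\lla V,QV\rra$, so the spectrum is the usual one.

If $QV=0$, then $\eb Q\Psi=\X V$ and $\eta Q\Psi=-\Xb V$, and the cubic term becomes
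\begin{align}
\frac{\kappa}{3!}\,\lla V,\X V*\Xb V\rra .
\end{align}
Both picture-changing operators are produced by $Q$ acting on the external states.

The Jacobi identity was used only in the $\kappa^2$ terms of (\ref{useJ}).
Therefore the quadratic and cubic terms are gauge invariant through order $\kappa$ for Zwiebach's product as well.

\subsection{All Tree Amplitudes}

Let $V_1,\dots,V_n$ be physical vertex operators in picture $(-1,-1)$, with generic momenta, so that every internal line is off shell.
We show that the tree amplitude of (\ref{action}) for the states $\xi\xb V_i$ is the first-quantized sphere amplitude of
\begin{align}
\X\Xb V_1,\ \dots,\ \X\Xb V_{n-1},\ V_n', \label{pictures}
\end{align}
where $V_n'$ represents $V_n$ in picture $(-2,-2)$.
The corresponding statement for the theory of \cite{EKS} is due to Konopka \cite{Konopka}.

\head{Amplitudes from Perturbative Solutions}

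We use the standard description of tree graphs by a multilinear classical solution.
Take commuting parameters $\epsilon_1,\dots,\epsilon_{n-1}$ with $\epsilon_i^2=0$, and put $\epsilon=\epsilon_1\cdots\epsilon_{n-1}$.
Start from $\Psi=\sum_i\epsilon_i\,\xi\xb V_i$ and solve $\F=0$ below order $\epsilon$.
At each step the source is annihilated by $Q,\eta,\eb$ because of (\ref{bianchi}), so it can be cancelled with the propagator $\xi\xb\,b_0^+/L_0^+$.
What remains is
\begin{align}
\F=\epsilon J,\qquad QJ=\eta J=\eb J=0 .
\end{align}
By (\ref{var}), the amplitude is $\lla V_n,J\rra$.

In the same way, start from $B=\sum_i\epsilon_i\,\X\Xb V_i$ and use the propagator $b_0^+/L_0^+$ to solve
\begin{align}
QB+\tfrac{\kappa}{2}B*B=\epsilon J'
\end{align}
within $\Hs_S$ in picture $(0,0)$.
Then $\lla V_n',J'\rra$ is the sum of the cubic Siegel gauge graphs with external states (\ref{pictures}).
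These graphs cover $\mathcal M_{0,n}$ once, so this is the first-quantized amplitude.
It remains to prove
\begin{align}
\lla V_n,J\rra=\lla V_n',J'\rra. \label{equal}
\end{align}

\head{Comparison of the Two Solutions}

Let $d:=Q-\eta-\eb$, acting on finite sums of states of arbitrary pictures, and let $\G:=-\A_\eta$.
By (\ref{f2}) and $Q\A_\eta=0$,
\begin{align}
d\G+\tfrac{\kappa}{2}\G*\G=\epsilon J,\qquad dB+\tfrac{\kappa}{2}B*B=\epsilon J'. \label{two}
\end{align}
The linear terms of $\G$ are $\Xb V_i$. They differ from those of $B$ by $d(\xi\Xb V_i)=\X\Xb V_i-\Xb V_i$.

For a state $\lambda$ of degree zero and positive order in the $\epsilon_i$, consider the transformation
\begin{align}
\G\longmapsto e^{-\kappa\lambda*}\,\G+\int_0^1ds\,e^{-s\kappa\lambda*}\,d\lambda .
\end{align}
It multiplies the curvature by $e^{-\kappa\lambda*}$, and so leaves $\epsilon J$ unchanged.
One such transformation makes $\G$ and $B$ agree at first order.

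Suppose that they agree below order $r$, where $2\le r\le n-2$.
By (\ref{two}), their difference at order $r$ is $d$-closed.
Its momenta are off shell and $\{d,b_0^+\}=L_0^+$, so it is $d$-exact, and another transformation removes it.
In the end $B-\G=\epsilon Y$ for some $Y$, and (\ref{two}) gives $J'-J=dY$.

For large $m$, choose a closed state $U\in\Hs_S$ representing $V_n$ in picture $(-m,-m)$, and put
\begin{align}
W=\xi\xb\sum_{a,b\ge0}\X^a\Xb^bU,\qquad
dW=\xi\sum_{a\ge0}\X^aU-\xb\sum_{b\ge0}\Xb^bU .
\end{align}
Every term of $dW$ has one picture number equal to $-m$, while $Y$ contains finitely many pictures.
Hence $\langle W,dY\rangle=\langle dW,Y\rangle=0$ for large $m$.
Picture number conservation gives $\langle W,J\rangle=\lla V_n,J\rra$ and $\langle W,J'\rangle=\lla V_n',J'\rra$.
This proves (\ref{equal}).

\section{The Obstruction for Zwiebach's Products}\label{s4}

We now use Zwiebach's products and allow the most general insertion-free action.
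Take finitely many string fields $\Psi^1,\dots,\Psi^r\in\Hs$, each with arbitrary but fixed ghost and picture numbers.
A \emph{word} is a multilinear functional obtained by applying $Q,\eta,\eb$ and string products to its arguments and closing the result with one inner product.
We consider
\begin{align}
S=\sum_{n\ge2}\frac{\kappa^{n-2}}{n!}\,S_n(\Psi,\dots,\Psi), \label{general}
\end{align}
where each $S_n$ is a symmetric linear combination of words with constant coefficients.
Words that vanish by charge conservation are omitted.

To keep track of signs, let $I$ be a vector space with basis vectors $f_i$ of charge opposite to $\Psi^i$.
Then $\Psi=\sum_i\Psi^if_i$ is an element of $\Hs\otimes I$ of charge zero.
Gauge parameters are treated in the same way.
A \emph{free gauge transformation} is a variation $\delta\Psi=R\Lambda$, where $R$ is a column of polynomials in $Q,\eta,\eb$ such that $S_2(R\Lambda,\,\cdot\,)=0$.

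\head{Statement of the Obstruction}

{\it No action of the form (\ref{general}) has all of the following properties.
\begin{itemize}
\item[(i)] Every free gauge transformation has an extension
$\delta\Psi=R\Lambda+\kappa\,\delta_1(\Psi)+\frac{\kappa^2}{2}\delta_2(\Psi,\Psi)$
with $\delta S=O(\kappa^3)$. The multilinear maps $\delta_1,\delta_2$ depend on $\Lambda$ and are otherwise arbitrary.
\item[(ii)] The physical vertex operators occur exactly once among the free solutions modulo free gauge transformations.
\item[(iii)] Their three-point amplitudes do not all vanish.
\end{itemize}}

The multiplicity in (ii) is made explicit in (\ref{spectrum}) below.
The proof reduces the problem to a finite-dimensional one.

\subsection{Words and Their Symbols}

By (\ref{sym})--(\ref{der}) and (\ref{hJ}), all operators in a word with $n\le4$ arguments can be moved onto the first $n-1$ arguments.
A combination of words then has the normal form $\sum_\tau\tau\circ w_\tau$.
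Here $w_\tau$ belongs to the exterior algebra generated by the $3(n-1)$ operators $Q_i,\eta_i,\eb_i$.
The functional $\tau$ is $\langle A_1,A_2\rangle$ for $n=2$, is $\langle A_1*A_2,A_3\rangle$ for $n=3$, and runs over $T_s,T_t,T_u,T_4$ for $n=4$.

\head{Uniqueness of the Normal Form}

{\it If a combination of words with $n\le4$ vanishes on all states of given charges, then every $w_\tau$ is zero.}

\vspace{1mm}
Suppose otherwise. By charge conservation, the combination vanishes for a last argument of any charge.
Choose a monomial $\mu$ of lowest order among those appearing in the $w_\tau$, and let $\mu'$ be the product of the generators absent from $\mu$.
Evaluate the combination on $\mu'(A_1\otimes\cdots\otimes A_n)$, with the charges of the $A_i$ chosen accordingly.
Every monomial other than $\mu$ shares a generator with $\mu'$ and drops out.
We obtain a nontrivial linear relation among the $\tau$, valid when the first $n-1$ arguments have the form $Q\eta\eb A_i$.
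These are all the states $QB_i$ with $B_i\in\Hs_S$ of fixed charges, which we call \emph{null states}.

Let $n=4$. If $T_4$ appears in the relation, replace $A_4$ by $QA_4$.
This kills $T_s,T_t,T_u$ and turns $T_4$ into $T_s+T_t+T_u$.
In either case $T_s,T_t,T_u$ are linearly dependent on null states, which appendix \ref{aA} shows to be impossible under (G).
For $n=2$ or $3$, the relation says that the null states or their products vanish.
Then $T_s$ vanishes on null states, which is again impossible.

\head{Symbols}

Let $\Ob=\C[\theta^0,\theta^1,\theta^2]$ be a Grassmann algebra, on which $Q,\eta,\eb$ act as $\partial_0,\partial_1,\partial_2$.
Each $\theta^a$ has the charge opposite to its operator, and the Berezin integral is normalized by $\int\theta^0\theta^1\theta^2=1$.
The \emph{symbol} of a word is the functional of $a_i\in\Ob$ obtained by the replacements
\begin{gather}
\langle A_1,A_2\rangle\to\int a_1a_2,\qquad
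\langle A_1*A_2,A_3\rangle\to\int a_1a_2a_3, \nonumber\\
T_s\to\int a_1a_2a_3a_4,\qquad T_t,\,T_u\to0,\qquad T_4\to\int\theta^0a_1a_2a_3a_4. \label{symbol}
\end{gather}
These replacements respect integration by parts.
They also respect (\ref{hJ}), since $\int\theta^0\partial_0a=\int a$ and $\int\theta^0\partial_1a=\int\theta^0\partial_2a=0$.
By uniqueness of the normal form, {\it every identity among words that holds in string theory holds for their symbols.}
For $n\le3$ the converse is also true, because the symbol determines $w_\tau$.

Let $s_n$ be the symbol of $S_n$.
It is a multilinear form on the finite-dimensional space $F:=\Ob\otimes I$, with the following properties.
\begin{itemize}
\item $s_2$ is graded symmetric, and $s_2$ and $s_3$ are invariant under $\partial_0,\partial_1,\partial_2$.
\item $s_4$ is invariant under $\partial_1$ and $\partial_2$.
\item $s_2$ and $s_3$ vanish unless the total charge of their arguments is $(-4;2,2)$.
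\end{itemize}
The last rule holds because the integral selects charge $(-3;1,1)$, whereas the BPZ inner product selects $(1;-1,-1)$.

\subsection{The Free Theory and Three-Point Amplitudes}

Let $Z\subset F$ be the kernel of $s_2$, and let $N:=F/Z$, on which $s_2$ is nondegenerate.
A column $R$ is a free gauge transformation exactly when it maps $\Ob$ into $Z$.
Every homogeneous $z\in Z$ equals $R(\theta^0\theta^1\theta^2)$ for one such $R$.
Thus $Z$ is spanned by the images of finitely many free gauge transformations.

The operator $d=\partial_0-\partial_1-\partial_2$ has no cohomology on $F$, so $\varphi\mapsto d\varphi$ identifies $H^{j-1}(N,d)$ with $H^{j}(Z,d)$.
In appendix \ref{aB} we show that, at nonzero momentum,
\begin{align}
\frac{\text{free solutions}}{\text{free gauge transformations}}
\;\cong\;\bigoplus_gH^{-g}(N,d)\otimes H^g_{\rm BRST}, \label{spectrum}
\end{align}
where $H^g_{\rm BRST}$ is the cohomology of $\Hs_S$ at ghost number $g$ in any one picture.
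We also show there that the amplitude of three states $\varphi_i\otimes V_i$ with $g=2$ is
\begin{align}
\pm\,s_3(d\varphi_1,d\varphi_2,\varphi_3)\;\lla V_1,\X V_2*\Xb V_3\rra. \label{three}
\end{align}
Conditions (ii) and (iii) therefore say that $H^{-2}(N,d)$ is spanned by one class $\varphi$, and that $s_3(d\varphi,d\varphi,\varphi)\neq0$.

\subsection{Gauge Invariance at Quartic Order}

Condition (i) has two consequences for the symbols.
First, $s_3$ vanishes on $Z\times Z\times Z$, so that
\begin{align}
s_2(z_1\diamond z_2,\,\cdot\,):=s_3(z_1,z_2,\,\cdot\,)
\end{align}
defines a product $\diamond:Z\times Z\to N$. Second,
\begin{align}
s_4(z_1,z_2,z_3,z_4)=s_2(z_1\diamond z_2,\,z_3\diamond z_4)\qquad(z_i\in Z). \label{key}
\end{align}

To prove them, write out $\delta S=0$ at orders $\kappa$ and $\kappa^2$, with $u=R\Lambda$:
\begin{gather}
S_3(u,A,B)+S_2(\delta_1A,B)+S_2(\delta_1B,A)=0, \label{o1}\\
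S_4(u,A,B,C)+\sum_{\rm cyclic}\big(S_3(\delta_1A,B,C)+S_2(\delta_2(A,B),C)\big)=0. \label{o2}
\end{gather}
Let $u_i=R_i\Lambda_i$ be four free gauge variations.
Equation (\ref{o1}) gives $S_3(u_1,u_2,u_3)=0$. The symbol of this identity is the first consequence.

Next consider the map $\lambda_1\otimes\lambda_2\mapsto R_1\lambda_1\diamond R_2\lambda_2$ from $\Ob\otimes\Ob$ to $N$.
It preserves charge and commutes with the $\partial_a$.
Passing to sum and difference variables shows that $\Ob\otimes\Ob$ is a free module over the exterior algebra of the total derivatives $\partial_a$.
So the map lifts to a map into $F$ with the same two properties.

A bilinear map that commutes with translations is determined by its value at $\theta=0$, and is therefore a sum of products of derivatives with constant coefficients.
Replacing the pointwise product by $*$ in the lift gives an insertion-free expression $u_{12}(\Lambda_1,\Lambda_2)$.
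Doing the same for each pair, we obtain
\begin{align}
S_3(u_i,u_j,\,\cdot\,)=S_2(u_{ij},\,\cdot\,),
\end{align}
because the two sides are trilinear and have the same symbol.

Now take $u=u_4$. By (\ref{o1}),
\begin{align}
S_3(\delta_1u_1,u_2,u_3)=S_2(\delta_1u_1,u_{23})=-S_3(u_4,u_1,u_{23})=-S_2(u_{14},u_{23}).
\end{align}
With $(A,B,C)=(u_1,u_2,u_3)$, the $\delta_2$ terms of (\ref{o2}) vanish, and we are left with
\begin{align}
S_4(u_1,u_2,u_3,u_4)=S_2(u_{12},u_{34})+S_2(u_{13},u_{24})+S_2(u_{14},u_{23}).
\end{align}
This is an identity among words, in which $\delta_1$ and $\delta_2$ no longer appear.
Its last two terms contain only $T_t$ and $T_u$, so its symbol is (\ref{key}).

\subsection{A Family of Differentials and the Contradiction}\label{contra}

We study $N$ through a family of differentials, in the spirit of Bernstein, Gelfand and Gelfand \cite{BGG}:
\begin{align}
d_x:=x\,\partial_0-\partial_1-\partial_2 .
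\end{align}
By (\ref{split}), $x$ plays the role of an inverse picture-changing operator.
We give it degree $0$ and total picture number $p+\bar p=-1$.
Then $d_x$ is homogeneous on $N[x]$, of total picture number $-1$.

Let $L$ be $H^{-2}(N[x],d_x)$ modulo torsion. It is a free graded $\C[x]$-module.
The operators $d_x$ with $x\neq0$ are proportional to conjugates of $d$, by a rescaling according to picture number.
So the rank of $L$ is $\dim H^{-2}(N,d)$, which is one by (ii).
Choose a homogeneous $\varphi\in F[x]$ representing a generator, and let $w$ be its total picture number.
Then $e:=d_x\varphi$ lies in $Z[x]$. Define
\begin{align}
b:=s_2(\varphi,\varphi),\qquad c:=s_3(e,e,\varphi).
\end{align}
The forms $s_2$ and $s_3$ select total picture number $4$, so
\begin{align}
b\propto x^{4-2w},\qquad c\propto x^{6-3w}. \label{powers}
\end{align}

The form $s_2$ identifies $N[x]$, a finite complex of free $\C[x]$-modules, with its dual.
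By the universal coefficient theorem over the principal ideal domain $\C[x]$, the induced form on $L$ is unimodular.
Hence $b$ is a nonzero constant, and $w=2$.
By (\ref{powers}), $c$ is also constant.
At $x=1$, $\varphi$ spans $H^{-2}(N,d)$, so $c\neq0$ by (iii).

The element $e\diamond e\in N[x]$ has degree $-2$.
It is $d_x$-closed, because $d_xe=0$ implies $s_3(e,e,d_x\chi)=0$ for all $\chi$.
Since $s_2(e\diamond e,\varphi)=c$, its class in $L$ is $(c/b)\varphi$.
Equation (\ref{key}) now gives, identically in $x$,
\begin{align}
s_4(e,e,e,e)=\frac{c^2}{b}\neq0. \label{nonzero}
\end{align}

At $x=0$, however, $e=-(\partial_1+\partial_2)\varphi$.
The form $s_4$ is invariant under $\partial_1+\partial_2$, which annihilates $e$ there.
One integration by parts gives $s_4(e,e,e,e)=0$ at $x=0$, contradicting (\ref{nonzero}).
This completes the proof.

\head{The Case of One String Field}

For the field $\Psi$ of section \ref{s3}, $N$ is spanned by $\varphi=\theta^0\theta^1\theta^2$, and
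\begin{align}
e=x\,\theta^1\theta^2+\theta^0(\theta^2-\theta^1).
\end{align}
At $x=1$ this is $(\theta^1+\theta^0)(\theta^2+\theta^0)$, which represents the physical state $\xi\xb V$.
At $x=0$ it is $(\eta+\eb)$-exact.
The exchange of two cubic vertices survives in this limit, while every insertion-free quartic vertex vanishes.

\head{Extra Free Fields}

The obstruction persists if the spectrum contains additional free copies, as in \cite{Sen}.
Replace (ii) by the condition that $H^{-2}(N,d)$ is the $s_2$-orthogonal sum of a line satisfying (iii) and a subspace that drops out of (\ref{three}) in every argument.

By homogeneity, this splitting extends to $L[x^{-1}]$.
Take $\varphi$ to be a homogeneous generator of the part of $L$ on the interacting line.
By unimodularity there is $v\in L$ with $s_2(\varphi,v)=1$, and $v$ equals $\varphi/b$ plus a free component.
Hence $s_3(d_xv,d_xv,v)=c/b^3\propto x^{3w-6}$.
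This and $b\propto x^{4-2w}$ are both polynomials, so again $w=2$.
The rest of the proof is unchanged.

\section{Summary and Discussion}

We have given a gauge-invariant NS-NS action for the string field of \cite{M13} that needs neither the projector of that paper nor the insertions of its successors.
It exists whenever the bosonic two-string product obeys the Jacobi identity, and with the light-cone-like product it yields all NS-NS sphere amplitudes.
We have also shown that, with Zwiebach's products, no finite set of string fields admits such an action.

\head{Comparison with Heterotic Theory}

The heterotic action \cite{heterotic} is insertion-free and uses Zwiebach's products, so the argument of section \ref{contra} must fail there.
In that case there are two Grassmann variables, and $s_2$ and $s_3$ select picture number $2$.
Unimodularity gives $w=1$, and then $c\propto x$.
The right-hand side of (\ref{nonzero}) is proportional to $x^2$ and vanishes at $x=0$, as it must.
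The second $\xi$ zero mode of type II theory removes this factor.

\head{The Role of Insertions}

The invariance argument of \cite{M13} discards terms of the form $\langle A,[B,QC]\rangle$ individually.
Appendix \ref{aA} shows that they are nonzero off shell, even when $B$ is also exact.
The completion in \cite{M14} deals with them by inserting right-moving operators into the products.
Our obstruction shows that some ingredient beyond $Q,\eta,\eb$ is necessary, as long as one keeps Zwiebach's products and finitely many string fields.

\head{Scope of the Results}

The action (\ref{main}) inherits the drawback of its vertex.
Either Lorentz invariance is not manifest, or the string field carries the unphysical label $\alpha$.
The obstruction does not apply to infinitely many fields, to multi-string auxiliary fields such as those of \cite{Erbin}, or to vertices containing other operators.
Both results are classical and concern the NS-NS sector only.

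\appendix

\section{Four-String Functionals on Null States}\label{aA}

{\it Assume (G), and fix any three charges. Suppose that $a_sT_s+a_tT_t+a_uT_u$ vanishes on $(QB_1,QB_2,QB_3,A_4)$ for all $B_i\in\Hs_S$ of these charges and all $A_4\in\Hs$. Then $a_s=a_t=a_u=0$.}

\vspace{1mm}
It is enough to prove $a_s=0$. Let $\Sigma_0$ be the point of $C_s$ provided by (G).
We first choose states for which the integrand is nonzero at $\Sigma_0$, and then localize the integral near $\Sigma_0$.

\head{A Property of Free Fields}

Let $\mathcal K$ be the state space of $\psi^\mu,\xi,\eta,\phi$ and their right-moving partners.
On a fixed four-punctured sphere, the correlator defines an injective map from $\mathcal K^{\otimes3}$ to linear functionals of the fourth state.

Changes of local coordinates act invertibly on $\mathcal K$, so to prove this we may use $z-z_i$ at three punctures and $1/z$ at the fourth.
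After bosonization, $\mathcal K$ is spanned by operators $P(\partial\sigma,\partial^2\sigma,\dots)e^{q\cdot\sigma}$, where $\sigma$ collects the free bosons of both chiralities.
A coherent state at infinity, which is a generating function of Fock states, shifts $\sigma$ by an arbitrary polynomial background $f$.
At fixed total $q$, Wick's theorem gives the correlator as a nonzero constant times
\begin{align}
e^{\sum_iq_i\cdot f(z_i)}\Big(\prod_{i=1}^3P_i\big(\partial f(z_i),\partial^2f(z_i),\dots\big)+\text{terms of lower degree}\Big).
\end{align}
The values and finitely many derivatives of $f$ at three distinct points can be prescribed independently.
In a vanishing linear combination, different triples $(q_1,q_2,q_3)$ must therefore cancel separately, and so must the terms of top degree.
This proves injectivity.

\head{Choice of the States}

Take linearly independent spatial momenta $k_1,k_2,k_3$ and a large integer $m$, and put
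\begin{align}
B_i=c_{-m}c_1\bar c_1|k_i\rangle\otimes\chi_i,\qquad \chi_i\in\mathcal K .
\end{align}
The left-moving part of $\chi_i$ is the vacuum $e^{p_i\phi}$ of the required picture, multiplied by a $\psi$ oscillator if needed to make its conformal weight $h_i$ an integer.
The right-moving part is the vacuum of the required picture, with $\bar\beta$ or $\bar\gamma$ creation operators that give $B_i$ the required ghost number, and with $\bar\psi$ oscillators that bring its weight to $h_i+m$.
This is possible for all large $m$.
The state $B_i$ is then GSO even, level matched and annihilated by $b_0^-$, so it lies in $\Hs_S$.

Only one term of $Q$ raises the left-moving $\phi$ momentum by two, and the others raise it by less.
This term is proportional to $\sum_nb_n(\gamma^2)_{-n}$, where $(\gamma^2)_{-n}=\sum_{r+s=-n}\gamma_r\gamma_s$.
Finitely many $n$ contribute on $B_i$.
The nonzero states $(\gamma^2)_{-n}\chi_i$ have different weights, so they are linearly independent.
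For large $m$, the state $(\gamma^2)_{-m}\chi_i$ is nonzero.

By injectivity, there is $\chi_4\in\mathcal K$ whose correlator on $\Sigma_0$ is nonzero for $n_1=n_2=n_3=m$ and zero for the other contributing triples.
We may take $\chi_4$ to have the $\phi$ momentum and GSO parity fixed by conservation.
The remaining terms of $Q$ then do not contribute.

Take $c_1|0\rangle$ as the $bc$ part of $A_4$.
Since $b_m$ removes $c_{-m}$, the $bc$ correlator at $\Sigma_0$ contains $c\bar c$ at three punctures, $c$ at the fourth, and the insertion $b(v)$.
These states are annihilated by $b_n,\bar b_n$ for $n\ge0$.
The correlator is thus a nonzero multiple of the derivative of the cross ratio along $v$, which is nonzero by (G).

\head{Localization}

Choose complex polarizations $\varepsilon_1,\varepsilon_2$ such that, for $a,b=1,2$,
\begin{align}
\varepsilon_a\cdot k_b=\delta_{ab},\qquad \varepsilon_a\cdot k_3=-1,\qquad \varepsilon_a\cdot\varepsilon_b=0 .
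\end{align}
The last condition is met by adding imaginary components in two further spatial directions.
Then $\varepsilon_a\cdot k_4=0$, and $P(\varepsilon_a\cdot\partial X,\varepsilon_a\cdot\bar\partial X)e^{ik_4\cdot X}$ is primary for each monomial $P$.
Up to normalization, its correlator is the nonvanishing Koba-Nielsen factor times $P(y_a,\bar y_a)$.
Here $y_a=z_a-z_3$, in a coordinate $z$ in which the fourth local coordinate is $1/z+O(z^{-2})$.

Multiply each spin component of $\chi_4$ by the power of $y_1$ or $\bar y_1$ that makes $A_4$ level matched, normalized to equal one at $\Sigma_0$.
This gives $A_4\in\Hs$ for which the one-form $\omega$ integrated in $T_s,T_t,T_u$ is nonzero along $C_s$ at $\Sigma_0$.

We may multiply further by any polynomial in the products $y_a\bar y_b$ without spoiling level matching.
By the Stone-Weierstrass theorem, such polynomials approximate every continuous function $h$ of the modulus $y_2/y_1$, uniformly on the three compact curves.
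Therefore
\begin{align}
a_s\int_{C_s}h\,\omega+a_t\int_{C_t}h\,\omega+a_u\int_{C_u}h\,\omega=0
\end{align}
for all such $h$.
Let $h$ be a nonnegative bump function concentrated near the modulus of $\Sigma_0$.
By (G), only a short arc of $C_s$ contributes, and its contribution is nonzero. Hence $a_s=0$.

\section{Physical States of a General Kinetic Term}\label{aB}

\head{The Spectrum}

The free equation of motion is given by a matrix over the exterior algebra $E$ generated by $Q,\eta,\eb$.
For any graded $E$-module $M$, let $\mathcal P(M)$ be the space of its solutions of charge zero in $M\otimes I$, modulo free gauge transformations.
The operation $\mathcal P$ respects direct sums.
It vanishes on free modules, because $\Ob$ is free of rank one and $Z$ is spanned by free gauge transformations.

Fix a nonzero momentum.
Choose $m$ so that all picture numbers of the fields, equations and gauge parameters exceed $-m$.
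Let $M=\C[\xi,\xb]\otimes\Hs_S^{\ge-m}$, where the superscript restricts both picture numbers.
By (\ref{split}), this is a submodule that agrees with $\Hs$ in all relevant pictures. So $\mathcal P(\Hs)=\mathcal P(M)$.

Let $\mathcal U$ be a graded space of representatives of the BRST cohomology of $\Hs_S$ in picture $(-m,-m)$, and consider the submodule
\begin{align}
M'=\C[\xi,\xb,\X,\Xb]\,\mathcal U\subset M .
\end{align}
By \cite{BZ}, $\X^a\Xb^b\,\mathcal U$ represents the cohomology in picture $(a-m,b-m)$.
Hence $M/M'=\C[\xi,\xb]\otimes(\mathcal C\oplus Q_S\,\mathcal C)$ for some graded space $\mathcal C$ on which $Q_S$ is injective.

If $Q$ were replaced by $Q_S$, this quotient would be freely generated by $\xi\xb\,\mathcal C$.
The terms $\X\eta+\Xb\eb$ raise the picture of the small Hilbert space factor, which takes finitely many values at fixed charge.
They therefore change the map $E\otimes\xi\xb\,\mathcal C\to M/M'$ by a strictly triangular part, and it remains an isomorphism.
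Thus $M/M'$ is free, $M$ is the direct sum of $M'$ and a free module, and $\mathcal P(M)=\mathcal P(M')$.

In $M'$, the powers of $\X$ and $\Xb$ in each term are fixed by the picture of the field, so they may be suppressed.
Then $\eta=\partial_\xi$, $\eb=\partial_{\xb}$ and $Q=\partial_\xi+\partial_{\xb}$.
This is the action of $\partial_1,\partial_2,\partial_0$ on $\ker d\subset\Ob$, under the identification
\begin{align}
\xi=\theta^1+\theta^0,\qquad \xb=\theta^2+\theta^0 .
\end{align}
The solutions are therefore sums of terms $z\otimes V$, with $z\in Z$, $dz=0$, $V\in\mathcal U$ and $|z|=-|V|$.
Since $\ker d=d\Ob$, the gauge variations are those with $z\in dZ$.
A class $V$ of ghost number $g$ thus occurs with multiplicity space $H^{1-g}(Z,d)\cong H^{-g}(N,d)$, which proves (\ref{spectrum}).

\head{The Cubic Coupling}

On three solutions $d\varphi_i\otimes V_i$ with $g=2$, each word of $S_3$ is a sum of correlators $\langle g_1V_1*g_2V_2,g_3V_3\rangle$.
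Here the $g_i$ are monomials in $\xi,\xb$, and the $V_i$ are taken in the appropriate pictures.
Ghost number conservation leaves exactly two zero modes in total, and the correlator vanishes unless they are one $\xi$ and one $\xb$.

By (\ref{der}), these zero modes can be moved from one state to another.
So can $\X$ and $\Xb$, since the $V_i$ are closed.
Up to the Koszul sign, the correlator is therefore the coefficient of $\xi\xb$ in $g_1g_2g_3$ times $\lla V_1,\X V_2*\Xb V_3\rra$.

The amplitude is thus proportional to the coefficient of $\xi\xb$ in the integrand of $s_3(d\varphi_1,d\varphi_2,d\varphi_3)$.
That integrand is $\pm d$ of the integrand of $s_3(d\varphi_1,d\varphi_2,\varphi_3)$.
Since $d(\theta^0\theta^1\theta^2)=\xi\xb$, the coefficient of $\xi\xb$ in $da$ is $\int a$.
This proves (\ref{three}).

\end{document}
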